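# Absence of Anisotropic Localization in Layered Materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tight-binding model of a disordered layered material cannot confine an electron along the $c$-axis while letting it escape in the $ab$-planes. For any nonzero interlayer hopping, at any disorder strength and throughout the spectrum, a state confined along one axis is a superposition of normalizable eigenstates. It is therefore confined along all three axes, and the threshold for escape does not depend on direction. For box disorder we also bound the probability of return to the starting plane in terms of the probability of return to the starting site. This limits how long anisotropic localization can survive as a finite-time effect.

---

Many cuprates conduct like metals along their planes and like semiconductors across them. It has been suggested that disorder localizes their electrons along the $c$-axis alone, either in a true phase [1] or because inelastic scattering hides a long in-plane localization length [2]. This raises two questions. Can such a phase exist in an infinite sample with independent site disorder? If not, how long can the sample imitate it? We answer the first question and give a bound for the second.

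Scaling theory and weak localization theory predict one mobility edge for all directions [3]. Zha and Liu [4] studied weakly coupled planes numerically and found a transition at a critical interlayer hopping. Below it, their finite samples were insulating along $c$ and metallic in the planes. Relying on scaling theory, they interpreted this as a finite-size effect. Later numerical studies found the same critical disorder in both directions [5]. To our knowledge, this agreement has not been proved.

No argument based on spectral type alone can prove it. If the random potential is constant on each plane, the problem separates into free planes and a localized chain, and anisotropic localization is exact. Other examples appear in [6], and Ref. [7] studies how bulk impurities spoil such a separation. The RAGE theorem and the Guarneri bounds [8] show that continuous spectrum forces spreading, but they do not give its direction. Recent preprints report pure point spectrum in two dimensions, and extended states and diffusion in three dimensions at weak disorder [9]. They do not cover the intermediate disorder at which two mobility edges could separate.

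Our argument needs no small parameter. By varying one site energy, we show that escaping waves emitted from nearby sites have almost the same distribution over the planes, unless the probability of return to the starting plane is still falling. That probability is monotone and bounded, so it must level off. The distribution is then almost invariant under shifts along $c$, and so cannot be confined. Averaging over a site energy goes back to Wegner [10] and to Simon and Wolff [11]. The closest structural results are those of Jakšić and Last [12], which compare the spectral subspaces generated by different sites. The overall plan was suggested by local modification arguments in percolation [13].

We first define the model and state the results. On $\ell^2(\mathbb Z^3)$ let $H=H_0+V$, with

$$(H_0\psi)(x)=-\sum_{\mu=1}^3t_\mu[\psi(x+e_\mu)+\psi(x-e_\mu)].\tag{1}$$

The $t_\mu$ are real and nonzero. The $V_x$ are independent, with a common compactly supported density $\rho\le\rho_0$. The model of Ref. [4] has $t_1=t_2=1$, $t_3=t_p$, and the box distribution, which is uniform on $[-W/2,W/2]$.

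Let $f_h$ project on the plane $x_3=h$. Let $P$ be the identity, the spectral projection $P_I$ of an interval $I$, or the projection $P_{\rm cont}$ on the continuous subspace of $H$. Write $\mathbb E$ for the disorder average and $\langle A\rangle_T=T^{-1}\int_0^\infty e^{-\tau/T}A(\tau)\,d\tau$ for the time average, where $T$ plays the role of an inelastic time. The probabilities of return to the plane and to the site are

$$Q_P(T)=\mathbb E\big\langle\|f_0e^{-iH\tau}P\delta_0\|^2\big\rangle_T,\qquad R_P(T)=\mathbb E\big\langle|(\delta_0,e^{-iH\tau}P\delta_0)|^2\big\rangle_T.\tag{2}$$

We abbreviate the three subscripts as $1$, $I$ and cont. Note that $TR_P(T)$ is nondecreasing in $T$.

**Theorem 1.** *For every $h$, $\mathbb E\langle\|f_he^{-iH\tau}P_{\rm cont}\delta_0\|^2\rangle_T\to0$ as $T\to\infty$. With probability one, the states $\psi$ that are confined along the $c$-axis, in the sense that*

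$$\lim_{\ell\to\infty}\limsup_{T\to\infty}\Big\langle\sum_{|h|>\ell}\|f_he^{-iH\tau}\psi\|^2\Big\rangle_T=0,\tag{3}$$

*are exactly those with $P_{\rm cont}\psi=0$. The same holds for the other two axes.*

In particular, any state with a continuous component, whether absolutely or singularly continuous, has unbounded mean square displacement along every axis.

**Theorem 2.** *Take the box distribution, and let $I$ be a compact interval in the interior of the spectrum, $|E|<2\sum_\mu|t_\mu|+W/2$. There are $C,\theta>0$, depending on $I$, $W$ and the $t_\mu$, such that for all $T\ge2$*

$$Q_I(T)\le C\left[\frac{\ln\big(2+TR_I(T)\big)}{\ln T}\right]^{\theta}.\tag{4}$$

*Moreover, if $R_I(T)\le T^{-\beta}$ for some $0<\beta\le1$ and all large $T$, then $Q_I(T)=O((\ln\ln T)^{-\theta})$.*

Our technique compares two times $T\ge2T'\ge2$. Put

$$\eta=\frac1{2T},\quad \eta'=\frac1{2T'},\quad z=E+i\eta,\quad z'=E+i\eta',\quad G=(H-z)^{-1},\quad G'=(H-z')^{-1}.$$

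Plancherel's identity gives $\langle\|Ae^{-iH\tau}\psi\|^2\rangle_T=\frac\eta\pi\int\|AG\psi\|^2dE$. The normalized waves emitted from a site $y$ are $\phi_y=G\delta_y/\|G\delta_y\|$ and $\phi'_y=G'\delta_y/\|G'\delta_y\|$. For any one plane $f=f_h$, define

$$\Pi=i\eta'G'^*,\qquad \Delta=\Pi fG-Gf\Pi,\qquad \varepsilon=Q_1(T')-Q_1(T).$$

Fix $E_0$ such that $\|H\|\le E_0-1$ always. Constants $C$ and $\theta\in(0,1]$ may change from line to line. They never depend on $T$, $T'$, $h$ or $E\in[-E_0,E_0]$.

**Lemma 1.** *$Q_P(T)$ is nonincreasing, and replacing $f_0$ by $f_h$ in (2) does not increase it. For every site $y$,*

$$\frac\eta\pi\int\mathbb E\|\Delta\delta_y\|^2dE\le6\varepsilon,\tag{5}$$

$$\frac\eta\pi\int_{-E_0}^{E_0}\mathbb E|(\phi'_y,GP\delta_y)|^2dE\le C\sqrt{T'R_P(T)}.\tag{6}$$

*Proof.* Form the Hilbert space of random operators that are covariant under in-plane translations (compare [14]), with scalar product

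$$[A,B]_*=\sum_{n\in\mathbb Z}\mathbb E(A\delta_{ne_3},B\delta_{ne_3}).$$

Translation invariance gives $[A^*,A^*]_*=[A,A]_*$. Left and right multiplication by $H$ are therefore commuting self-adjoint operators. Call their difference $\mathcal L$. Then

$$\mathbb E\|f_he^{-iH\tau}P\delta_0\|^2=[Pf_0P,\,e^{i\mathcal L\tau}Pf_hP]_*.$$

This is even in $\tau$ because $H$ and $P$ are real. Its time average is thus $[Pf_0P,(1+T^2\mathcal L^2)^{-1}Pf_hP]_*$. For $h=0$ this is nonincreasing in $T$. The claim about $f_h$ follows from the Schwarz inequality and translation invariance along $c$.

Let $\lambda,\lambda'$ be the spectral variables of left and right multiplication, and let $\nu=\lambda-\lambda'$. Then $\Delta$ is obtained from $f$ by multiplying by a function $k$ with

$$|k|=\frac{\eta'(\eta+\eta')|\nu|}{|\lambda-z||\lambda'-z||\lambda-z'||\lambda'-z'|}.$$

We have $|\lambda-z'|^2|\lambda'-z'|^2\ge\eta'^2(\eta'^2+\nu^2/4)$. Integrating the two remaining Lorentzians and using $2\eta\le\eta'$ gives

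$$\frac\eta\pi\int|k|^2dE\le\frac{8(\eta+\eta')^2\nu^2}{(\nu^2+4\eta^2)(\nu^2+4\eta'^2)}\le6\left[\frac1{1+T'^2\nu^2}-\frac1{1+T^2\nu^2}\right].$$

Integration against the joint spectral measure of $f$ proves (5), since $\mathbb E\|\Delta\delta_y\|^2\le[\Delta,\Delta]_*$.

For (6), put $\Gamma(z)=(\delta_y,GP\delta_y)$, so that $\int\mathbb E|\Gamma(z)|^2dE=2\pi TR_P(T)$. The resolvent identity gives

$$|(\phi'_y,GP\delta_y)|^2\le\frac{2|\Gamma(z)|^2+2|\Gamma(z')|^2}{\eta'\,{\rm Im}\,G'_{yy}}.$$

Energies with ${\rm Im}\,G'_{yy}\ge s$ therefore contribute at most $8T'R_P(T)/s$ to (6).

At the other energies, bound the integrand by $\pi^{-1}{\rm Im}\,G_{yy}$. Cut $[-E_0,E_0]$ into intervals of length $\eta'$. If one of them contains a point $E_*$ with ${\rm Im}\,G'_{yy}<s$, the Poisson formula bounds its contribution by $2\eta'\,{\rm Im}\,G_{yy}(E_*+i\eta+i\eta')\le4\eta's$. These intervals contribute at most $Cs$ in total. Optimizing over $s$ gives (6). ∎

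We next vary one site energy $v=V_y$. Let $G^\circ$ be the resolvent with $y$ removed, extended by zero. The Schur formula reads

$$G=G^\circ+\frac{uu^{\sf T}}{v-\Sigma},\qquad u(y)=1,\qquad {\rm Im}\,\Sigma=\eta\|u\|^2.\tag{7}$$

The vector $u$ and the self-energy $\Sigma$ do not depend on $v$. Primes denote the same objects at $z'$. Define

$$a_y=\|f\phi_y\|^2,\qquad \kappa_y=|(\phi'_y,\phi_y)|,\qquad p_y=\frac\eta\pi\mathbb E_y\|G\delta_y\|^2,$$

where $\mathbb E_y$ averages over $V_y$ alone. None of these depends on $V_y$. A small $\kappa_y$ means that the wave has moved on between the times $T'$ and $T$.

In the variable $\zeta=(v-\Sigma)/(v-\bar\Sigma)$, the measure $\eta\|u\|^2dv/(\pi|v-\Sigma|^2)$ is the uniform probability on the unit circle. The weight $p_y$ is the mean of $\rho$ in this measure, so $p_y\le\rho_0$.

Suppose a vector function $Y(v)$ is affine in $v$, or is an affine function divided by $v-\sigma$ with ${\rm Im}\,\sigma<0$. We claim that

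$$\frac\eta\pi\,\mathbb E_y\frac{\|Y(V_y)\|^2}{|V_y-\Sigma|^2}\ \ge\ \frac{p_y^3}{8\rho_0^2}\,\frac{\|Y(\Sigma)\|^2}{\|u\|^2}.\tag{8}$$

Indeed, the component of $Y(v)$ along $Y(\Sigma)$ has the form $\|Y(\Sigma)\|(1-b_1\zeta)/(1-b_2\zeta)$ with $|b_2|\le1$. For $s\le1$, the arc on which $|1-b_1\zeta|<s$ has measure at most $s/2$. Take $s=p_y/\rho_0$. Off this arc, $\|Y(v)\|\ge s\|Y(\Sigma)\|/2$ and the integral of $\rho$ is at least $p_y/2$. This proves (8).

To compare two sites, set $D_{xy}=|(\phi_x,(f-a_y)\phi_y)|\le1$. Since $f$ is self-adjoint,

$$|a_x-a_y|\,|(\phi_x,\phi_y)|\le D_{xy}+D_{yx}.\tag{9}$$

The next lemma is the main step.

**Lemma 2.** *There are random variables $r_y\ge0$ such that, for all $x$ and $y$,*

$$D_{xy}\le\kappa_x+13\kappa_y+8r_y,\qquad \int\mathbb E\,p_y^3r_y^2\,dE\le48\rho_0^2\,\varepsilon.\tag{10}$$

*Proof.* Put $\Pi^\circ=i\eta'(G'^\circ)^*$. Both $\Pi$ and $\Pi^\circ$ have norm at most 1. By (7), the vector $Y(v)=(v-\Sigma)\Delta\delta_y$ equals

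$$Y(v)=\Pi^\circ fu+\frac{i\eta'}{v-\bar\Sigma'}\Big[(u',fu)(\bar u'-u)-(v-\Sigma)G^\circ f\bar u'\Big].$$

It has the form required in (8). At the complex point $v=\Sigma$ the last term vanishes:

$$Y(\Sigma)=\Pi^\circ fu+F(\bar u'-u),\qquad F=\frac{i\eta'(u',fu)}{\Sigma-\bar\Sigma'}.\tag{11}$$

Define $r_y=\|Y(\Sigma)\|/\|u\|$. The second part of (10) follows from (5) and (8).

For real $\lambda$ we have ${\rm Re}\,[(\lambda-\bar z')(\lambda-z)]^{-1}\ge|\lambda-z'|^{-2}$. Hence $\|G'\delta_y\|\le\kappa_y\|G\delta_y\|$ for every real $v$. Letting $v\to\infty$ gives the first bound below. The identity $(1-\Pi^*)G=(H-E)GG'$, with $\|(H-E)G\|\le1$, gives the second:

$$\|u'\|\le\kappa_y\|u\|,\qquad \|(1-\Pi^*)\phi_y\|\le\kappa_y.\tag{12}$$

The resolvent identity also gives $\Sigma-\bar\Sigma'=(z-\bar z')(u',u)$. Thus $|\Sigma-\bar\Sigma'|\le2\eta'\kappa_y\|u\|\|u'\|$, whereas $|v-\bar\Sigma'|\ge\eta'\|u'\|^2$ for real $v$.

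Suppose $\kappa_y\le1/2$. Then (11) and (12) give $|F|\le2(1+r_y)$. At the actual value of $v$,

$$\Pi fu-Fu=Y(\Sigma)-F\bar u'+F\,\frac{\Sigma-\bar\Sigma'}{v-\bar\Sigma'}\,\bar u'.$$

Therefore

$$\|(\Pi f-F)\phi_y\|\le r_y+3|F|\kappa_y\le4r_y+6\kappa_y.$$

If $\kappa_y>1/2$, the final bound holds trivially with $F$ replaced by 0. In either case, (12) at the site $x$ gives

$$|(\phi_x,(f-F)\phi_y)|\le\kappa_x+6\kappa_y+4r_y.$$

Taking $x=y$ shows that $|a_y-F|\le7\kappa_y+4r_y$. Adding the last two bounds proves (10). ∎

To use (9), we must show that waves from different sites are rarely orthogonal. This is where $t_3\ne0$ enters.

Write $X\preceq Y$ if $\mathbb P(X>sY)\le Cs^{-\theta}$ for all $s\ge1$. This relation is transitive and is preserved by finite sums and products. The Aizenman–Molchanov bound [15] states that $\mathbb E|G^\Lambda_{xy}|^{1/2}\le C$, uniformly in $x$, $y$ and $z$, where $G^\Lambda$ is the resolvent of $H$ restricted to any set of sites $\Lambda$. Hence these matrix elements are $\preceq1$ in modulus. So are the entries of the self-energy of one or two sites, which are finite linear combinations of such elements plus bounded terms.

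Since $\rho$ is bounded and compactly supported, any complex $A_0,A_1$ independent of $V_w$ obey

$$|A_0|+|A_1|\preceq|A_0+A_1V_w|\le C(|A_0|+|A_1|).\tag{13}$$

**Lemma 3.** *For $x\ne y$ we have $1\preceq|G_{xy}|$ and $1\preceq|(\phi_x,\phi_y)|$, with constants depending on $x-y$.*

*Proof.* Apply (7) at a third site $w\in\Lambda$. The quantity $(V_w-\Sigma)G^\Lambda_{xy}$ is affine in $V_w$ with slope $G_{xy}^{\Lambda\setminus w}$. By (13), $|G_{xy}^{\Lambda\setminus w}|\preceq|G^\Lambda_{xy}|$.

Choose a shortest path from $x$ to $y$, and remove its outside neighbors one at a time. On the isolated path, $|G_{xy}|$ is a product of nonzero hoppings divided by a bounded determinant. This proves the first claim.

Let $M$ be the $2\times2$ block of $G$ on $\{x,y\}$. The two-site Schur formula gives

$$M^{-1}=\begin{pmatrix}\alpha_x&-b\\-b&\alpha_y\end{pmatrix},\qquad \phi_x\propto\alpha_y\xi_x+b\xi_y,\qquad \phi_y\propto b\xi_x+\alpha_x\xi_y.$$

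Here $\alpha_x=V_x-\Sigma_{xx}$ and $\alpha_y=V_y-\Sigma_{yy}$. The self-energies $\Sigma_{xx},\Sigma_{yy},b$ and the vectors $\xi_x,\xi_y$ are independent of $V_x$ and $V_y$. Since $b=G_{xy}/\det M$, we have $1\preceq|b|$.

Let $\Omega$ be the scalar product of the two unnormalized vectors above. It is affine in $V_y$, with slope $(\xi_x,b\xi_x+\alpha_x\xi_y)$. This slope is affine in $V_x$ and equals $b\|\xi_x\|^2$ at $V_x=\Sigma_{xx}$. Two applications of (13) give $\|\xi_x\|^2\preceq|\Omega|$, and by symmetry $\|\xi_y\|^2\preceq|\Omega|$. Both vectors have norm $\preceq\|\xi_x\|+\|\xi_y\|$, which proves the second claim. ∎

*Proof of Theorem 1.* Fix $0<\gamma<1$, write $a_i^j=\|f_j\phi_{ie_3}\|^2$, and consider

$$q=\int_{-E_0}^{E_0}\mathbb E\big[p_0\,a_0^0\,\mathbf 1(\kappa_0\le\gamma)\big]dE.$$

Call $j\in\{1,\dots,J\}$ good if $\kappa_{je_3}\le\gamma$ and $p_{je_3}\ge1/J$. Translation invariance gives

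$$Jq\le\int_{-E_0}^{E_0}\mathbb E\Big[1+\rho_0\sum_{j\ \rm good}a_j^j\Big]dE.$$

Compare every good $j$ with the first good index $i$. Since $\sum_ja_i^j\le1$,

$$\sum_{j\ \rm good}a_j^j\le1+\sum_{i<j\ \rm both\ good}|a_j^j-a_i^j|.$$

For a given pair, Lemma 3 bounds the probability that the overlap is below $s$. When the overlap is at least $s$, use (9) and (10) with $f=f_j$. On good sites, $r^2\le J^3p^3r^2$. It follows that for $0<s<1$,

$$q\le\frac CJ+C_J\Big[s^{\theta_J}+\frac{\gamma+\sqrt\varepsilon}{s}\Big].\tag{14}$$

Now put $g=G\delta_0$, $g_1=P_{\rm cont}g$ and $g_2=g-g_1$. We have

$$\|f_0g_1\|^2\le2\|f_0g\|^2\,\mathbf 1(\kappa_0\le\gamma)+\gamma^2\|g\|^2+\frac4{\gamma^2}\Big[|(\phi'_0,g_1)|^2+\min(\|g_1\|^2,\|g_2\|^2)\Big].\tag{15}$$

To check this, note that the last term suffices if $\|g_2\|>\gamma\|g_1\|/2$. Otherwise, either $\kappa_0\le\gamma$ and the first two terms suffice, or $\kappa_0>\gamma$ and $|(\phi_0',g_1)|\ge\gamma\|g\|/2$.

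Multiply (15) by $\eta/\pi$, average, and integrate over $|E|\le E_0$. The other energies contribute $O(\eta)$ to $Q_{\rm cont}(T)$. The first two terms give at most $2q+\gamma^2$.

Let $T\to\infty$ at fixed $T'$. The third term vanishes by (6), because Wiener's theorem [8] gives $R_{\rm cont}(T)\to0$. For the fourth term, $\frac\eta\pi\|g_1\|^2$ and $\frac\eta\pi\|g_2\|^2$ are Lorentzian smoothings of a continuous and a pure point measure. A small neighborhood of finitely many atoms carries almost all of the second measure and almost none of the first. The integral of their minimum therefore tends to zero, and so does its average, by dominated convergence. Thus

$$Q_{\rm cont}(\infty)\le2\limsup_{T\to\infty}q+\gamma^2.$$

Next let $T'\to\infty$. Then $\varepsilon\le Q_1(T')-Q_1(\infty)\to0$. In (14), take $\gamma\to0$, then $s\to0$, then $J\to\infty$. We obtain $Q_{\rm cont}(\infty)=0$, and Lemma 1 extends this to every plane.

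By translation invariance and a diagonal argument, there are times $T_n\to\infty$ such that almost surely

$$\big\langle\|f_he^{-iH\tau}P_{\rm cont}\delta_y\|^2\big\rangle_{T_n}\to0\qquad\text{for all }h,y.$$

By linearity and density, $\delta_y$ may be replaced by any $\psi$. The left side of (3), evaluated on $P_{\rm cont}\psi$, then equals $\|P_{\rm cont}\psi\|^2$. The states obeying (3) form a closed subspace containing all eigenvectors. Hence $\psi$ obeys (3) exactly when $P_{\rm cont}\psi=0$. No relation among the $t_\mu$ was used, so the axes may be permuted. ∎

For a rate we want to compare neighboring sites only, since the constants in (14) deteriorate with $J$. The obstacle is that (10) says little where $p_y$ is small. For box disorder this weight can be removed. The first step below adapts Wegner's lower bound on the density of states [10,16].

**Lemma 4.** *In the setting of Theorem 2, let $E\in I$ and let $\eta$ be small enough. Suppose that $0\le X\le1$ and that, in each $V_w$ separately, $X$ is a ratio of polynomials of degree at most 8. Then $\mathbb EX\le C(\mathbb E\,p_y^3X)^\theta$.*

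*Proof.* Choose $b>0$ so that for each $E\in I$ there is a $v_0$ with $|v_0|\le W/2-2b$ and $E-v_0$ in the band of $H_0$. Cut off a plane wave to the interior of a large cube $B$ centered at $y$. This gives a unit vector $\chi$, with $\chi$ and $H_0\chi$ supported in $B$, such that $\|(H_0+v_0-E)\chi\|\le b/12$. The cube can be chosen independently of $E$.

Suppose that $\eta\le b/12$ and that all potentials in $B$ lie within $b/12$ of $v_0$. Let $K$ be the inverse of the block of $G$ on $B$. Then ${\rm Im}\,K<0$, and $K\chi=(H-z)\chi$ has norm at most $b/4$.

Adding $s$ to every potential in $B$ replaces $K$ by $K+s$. The function $(\chi,(K+s)^{-1}\chi)$ is analytic for ${\rm Im}\,s\le0$, has positive imaginary part there, and behaves as $1/s$ at infinity. So $n(s)=\pi^{-1}{\rm Im}(\chi,(K+s)^{-1}\chi)$ is a probability density on the real line, and

$$\int\frac{b^2\,n(s)}{s^2+b^2}\,ds=b\,{\rm Im}(\chi,(K-ib)^{-1}\chi)=1-{\rm Re}(\chi,(K-ib)^{-1}K\chi)\ge\frac34.$$

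Hence $\int_{-b}^bn(s)\,ds\ge1/2$. Shifts with $|s|\le b$ keep the potentials inside $[-W/2,W/2]$. Let $\mathbb E_B$ and $\mathbb P_B$ refer to the potentials in $B$, with all others fixed. Integrating over the configurations and shifts just described gives

$$\sum_{w\in B}\mathbb E_B\,p_w\ge\pi^{-1}\mathbb E_B\,{\rm Im}(\chi,G\chi)\ge1/C.$$

Since $p_w\le\rho_0$, there is a constant $c_1>0$ with $\mathbb P_B(\max_{w\in B}p_w\ge c_1)\ge2c_1$.

We now transfer this bound to $y$. Apply (8) at the site $w$ to the affine function $Y=(V_w-\Sigma)G\delta_y$. Here $Y(\Sigma)=u(y)u$ and $u(y)=G_{yw}/G_{ww}$. For every $w\in B$ we get

$$\mathbb E_B\,p_y\ge\frac{\mathbb E_B[p_w^3Z^2]}{8\rho_0^2},\qquad Z=\min_{w\in B}\Big|\frac{G_{yw}}{G_{ww}}\Big|.$$

Lemma 3 gives $1\preceq Z$. By Markov's inequality, $\mathbb P_B(Z<s)\le c_1$ outside an event of probability $Cs^\theta$, and in that case $\mathbb E_Bp_y\ge s^2/C$. Therefore $\bar p=\mathbb E_B\,p_y^3$ satisfies $1\preceq\bar p$.

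Finally, resample the potentials in $B$ independently, and mark the new values by a tilde. Factor the numerator and denominator of $X$ into affine factors and use (13), one site at a time. This gives $X\preceq\tilde X$. Put $\sigma=(\mathbb E\,p_y^3X)^{1/3}$; we may assume $0<\sigma<1$. Then

$$\mathbb E[\bar p\,\mathbf 1(X>\sigma)]=\mathbb E[\tilde p_y^3\,\mathbf 1(X>\sigma)]\le\mathbb E[\tilde p_y^3\,\mathbf 1(\tilde X>\sigma^2)]+\rho_0^3\,\mathbb P(X>\tilde X/\sigma)\le C\sigma^\theta.$$

Consequently $\mathbb EX\le\sigma+\mathbb P(\bar p<\sigma^{\theta/2})+C\sigma^{\theta/2}$, which is bounded by a constant times a positive power of $\sigma$. ∎

*Proof of Theorem 2.* Suppose that for an integer $m\ge1$ there are times with

$$T_0\ge m,\qquad T_j\ge2T_{j-1},\qquad T_{j-1}R_I(T_j)\le1/m\qquad(1\le j\le m).\tag{16}$$

We show that $Q_I(T_m)\le Cm^{-\theta}$. We may assume $m$ is large. Since $0\le Q_1\le1$, some consecutive pair $T'=T_{j-1}$, $T=T_j$ has $\varepsilon\le1/m$. We work with this pair.

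The bound $p_y\le\rho_0$ shows that the density of states is at most $\rho_0$. A Lorentzian centered at $\lambda$ puts weight at most $\eta/{\rm dist}(\lambda,\partial I)$ across the boundary of $I$. Hence

$$\frac\eta\pi\int\mathbb E\|(P_I-\mathbf 1_I(E))G\delta_y\|^2dE\le C\sqrt\eta.\tag{17}$$

Together with (6) and (16), this gives

$$\int_I\mathbb E\,p_y\kappa_y^2\,dE=\frac\eta\pi\int_I\mathbb E|(\phi'_y,G\delta_y)|^2dE\le Cm^{-1/2}.$$

By (7), each emitted wave is proportional to a vector that is affine in any given $V_w$. Thus $\kappa_y^2$ and $D_{xy}^2$ are rational in $V_w$, of degrees at most 4 and 8.

Lemma 4 and Jensen's inequality give $\int_I\mathbb E\kappa_y^2\,dE\le Cm^{-\theta}$ for every $y$. By (10), a bound of the same form holds for $p_y^3D_{xy}^2$. A second use of Lemma 4 gives it for $D_{xy}^2$. Now (9) and Lemma 3 yield, for a suitable choice of $s$,

$$\int_I\mathbb E|a_0-a_{e_3}|\,dE\le Cs^\theta+Cs^{-1}m^{-\theta/2}\le Cm^{-\theta'},$$

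with $\theta'>0$, uniformly in the plane $f$.

Let $N(h)=\int_I\mathbb E\|f_h\phi_0\|^2dE$. By translation invariance, the last bound says $|N(h+1)-N(h)|\le Cm^{-\theta'}$. Also $\sum_hN(h)=|I|$. Hence $JN(0)\le|I|+CJ^2m^{-\theta'}$ for every $J$, and so $N(0)\le Cm^{-\theta'/2}$. Monotonicity and (17) give

$$Q_I(T_m)\le Q_I(T_j)\le2\rho_0N(0)+C\sqrt\eta\le Cm^{-\theta}.$$

It remains to choose the times. Given any $T\ge2$, put $S=2+TR_I(T)$ and $m=\lfloor\sqrt{\ln T/(2\ln S)}\rfloor$. If $m=0$, then (4) is trivial. Otherwise set $T_j=m(mS)^j$. Then $\ln T_m\le2m^2\ln S\le\ln T$, and (16) holds because $TR_I(T)$ is nondecreasing. This proves (4).

If $R_I(T)\le T^{-\beta}$ for large $T$, take $T_0=m$ and $T_j=T_{j-1}^{2/\beta}$ instead. Then (16) holds for large $m$, and $T_m\le T$ for some $m$ of order $\ln\ln T$. ∎

The scope of these results needs a comment. Localization here means confinement of wave packets, as in (3). We have not compared the transfer-matrix lengths in different directions, and we do not locate the critical hopping. The rate in (4) is presumably far from optimal, since diffusion along $c$ would give $Q_I\sim T^{-1/2}$. Its constants depend on $t_p$, and an electron does stay in its plane for times much shorter than $1/t_p$. The finite-size effect of Ref. [4] is therefore consistent with both theorems.

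To summarize, confinement along one axis is equivalent to confinement along all axes, for any anisotropy and any disorder strength. Theorem 2 also limits the transient regime. Define $\xi_c=\mathbb E\|P_I\delta_0\|^2/Q_I(T)$, the effective number of planes occupied at time $T$. Then (4) implies

$$\ln T\le C\,\xi_c^{1/\theta}\ln\big(2+TR_I(T)\big).$$

Suppose the planes are metallic up to time $T$, in the sense that the time $TR_I(T)$ spent at the starting site is at most a fixed power of $\ln T$. Then $T\le\exp(C\xi_c^{2/\theta})$. An electron cannot remain metallic indefinitely within a fixed number of planes.

For the cuprates, this means that noninteracting electrons in the model (1) have no zero-temperature phase that is confined along $c$ and extended in the planes. Such a phase would need another ingredient, such as interactions or disorder correlated across whole planes. The theorems still allow slow motion along $c$, and hence a large anisotropy of the resistivity.
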